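\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\GV}{\mathrm{GV}}
\newcommand{\TVZ}{\mathrm{TVZ}}
\newcommand{\acyc}{\alpha^{\mathrm{cyc}}}

\begin{document}

\title{Cyclic codes beyond the Gilbert-Varshamov bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transitive codes from Galois towers of function fields exceed the asymptotic Gilbert-Varshamov bound, but that method cannot produce cyclic codes. We show that cyclic codes, not required to be linear, exceed the bound \emph{whenever any codes do}. For every alphabet size $q$ and relative distance $\delta<1-1/q$, they keep at least the fraction $(1-q\delta/(q-1))^2$ of the excess achieved by the best codes. In particular they beat the Gilbert-Varshamov bound for all squares $q\ge 49$, and on a short interval they beat the Tsfasman-Vladut-Zink bound at the same time. Moreover, the binary Gilbert-Varshamov bound is tight if and only if it is tight for cyclic codes. The main tool is a procedure which turns an arbitrary code into a cyclic one. The problem of good \emph{linear} cyclic codes is not settled here.
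\end{abstract}

\maketitle

\section{Introduction and Main Results}

Let $\Sigma$ be an alphabet with $q\ge2$ elements. A \emph{code} of length $n$ is a non-empty subset $C\subseteq\Sigma^n$; no linearity is assumed. Its \emph{rate} is $R(C)=(\log_q|C|)/n$, and its \emph{relative distance} $\delta(C)$ is its minimum Hamming distance divided by $n$. We write $\alpha_q(\delta)$ for the largest $R$ such that there are codes $C_j$ of lengths $n_j\to\infty$ with
\begin{equation}\label{eq:seq}
\liminf_{j\to\infty}R(C_j)\ge R\quad\text{and}\quad\liminf_{j\to\infty}\delta(C_j)\ge\delta .
\end{equation}
Throughout the paper,
$$
0<\delta<1-\frac1q\quad\text{and}\quad\rho:=1-\frac{q\delta}{q-1}\in(0,1).
$$
We start from the bounds of Gilbert-Varshamov and Plotkin.

\begin{proposition}[see \cite{vL}]\label{p:gv}
One has $\GV_q(\delta)\le\alpha_q(\delta)\le\rho$, where
$$
\GV_q(\delta):=1-\delta\log_q(q-1)+\delta\log_q\delta+(1-\delta)\log_q(1-\delta).
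$$
\end{proposition}

Algebraic geometry gives a second lower bound, due to Tsfasman, Vladut and Zink \cite{TVZ}. We quote it together with an improvement for non-linear codes.

\begin{proposition}[see \cite{TVZ}, \cite{SX}, and {\cite[Thm.~3.3]{S}}]\label{p:tvz}
Let $q=\ell^2$ with a prime power $\ell$. Then
$$
\alpha_q(\delta)\ge\TVZ_q(\delta):=1-\delta-\frac1{\ell-1}.
$$
If $\delta<\delta^*:=1-2/(\ell-1)-(4q-2)/((q-1)(q^3+1))$, then even
$$
\alpha_q(\delta)\ge\TVZ_q(\delta)+\log_q(1+q^{-3}).
$$
\end{proposition}

By a \emph{square} we always mean the square of a prime power. For squares $q\ge49$, the inequality $\TVZ_q>\GV_q$ holds on a non-empty interval $(\delta_1,\delta_2)$, with equality at its endpoints.

It is natural to ask how much symmetry a code beyond the Gilbert-Varshamov bound can have. The classical symmetry is the cyclic shift
$$
\sigma(x_0,x_1,\ldots,x_{n-1})=(x_1,\ldots,x_{n-1},x_0).
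$$

\begin{definition}
A code $C$ is \emph{cyclic} if $\sigma C=C$. We write $\acyc_q(\delta)$ for the largest $R$ such that \eqref{eq:seq} holds for a sequence of cyclic codes whose lengths tend to infinity.
\end{definition}

Motivated by cyclic codes, Stichtenoth \cite{S} showed that both bounds in Proposition \ref{p:tvz} are attained by codes with a transitive automorphism group. The codes are linear for the first bound and non-linear for the second. He also pointed out that his method cannot reach cyclic groups, since abelian towers of function fields are asymptotically bad \cite{FPS}.

For linear cyclic codes it is a well-known open problem whether the rate and the relative distance can both stay positive. Without linearity, the closest earlier result is due to Haviv, Langberg, Schwartz and Yaakobi \cite{HLSY}: binary cyclic codes \emph{attain} the Gilbert-Varshamov bound. Quasi-cyclic codes can exceed its finite-length form by a factor of order $n$ (see \cite{GZ}, \cite{YZ}), which does not change the limiting rate. We know of no earlier pair $(q,\delta)$ for which $\acyc_q(\delta)>\GV_q(\delta)$ was proved. Our first result shows that this happens as often as it possibly can.

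\begin{theorem}\label{t:main}
For every $q\ge2$ and every $\delta\in(0,1-1/q)$,
$$
\acyc_q(\delta)\ \ge\ (1-\rho^2)\,\GV_q(\delta)+\rho^2\,\alpha_q(\delta).
$$
In particular, $\acyc_q(\delta)>\GV_q(\delta)$ if and only if $\alpha_q(\delta)>\GV_q(\delta)$.
\end{theorem}

Thus every improvement of the asymptotic Gilbert-Varshamov bound yields one for cyclic codes. This applies to all non-prime prime powers $q\ge49$ other than $125$ by \cite{BBGS}, and to $q=42$ by \cite{CM}. For $q=2$, the conjecture $\alpha_2=\GV_2$, often attributed to Goppa, is equivalent to its special case $\acyc_2=\GV_2$. For squares we obtain:

\begin{theorem}\label{t:tvz}
Let $q\ge49$ be a square, and let $\delta_1,\delta_2$ be as above.
\begin{enumerate}
\item[a)] $\acyc_q(\delta)>\GV_q(\delta)$ for all $\delta\in(\delta_1,\delta_2)$.
\item[b)] There is a number $\delta_3>\delta_1$ such that
$$
\acyc_q(\delta)>\TVZ_q(\delta)>\GV_q(\delta)\quad\text{for all }\delta\in(\delta_1,\delta_3).
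$$
\end{enumerate}
\end{theorem}

For small $\delta$ the price of symmetry is at most quadratic in $\delta$, and many other groups can be prescribed. Call a sequence of permutation groups $G_j\subseteq S_{n_j}$ \emph{admissible} if
\begin{enumerate}
\item[-] the degrees $n_j$ increase strictly and $n_{j+1}/n_j\to1$;
\item[-] $\log|G_j|=o(n_j)$;
\item[-] the largest number of fixed points of an element $g\ne1$ of $G_j$ is $o(n_j)$.
\end{enumerate}
Examples are the cyclic groups of all orders and the sharply $3$-transitive groups $\mathrm{PGL}_2(p)\subseteq S_{p+1}$, with $p$ prime.

\begin{theorem}\label{t:groups}
Let $q\ge2$ and $0<\delta<1/3$, and let $(G_j)$ be admissible. Then there are $G_j$-invariant codes, for infinitely many $j$, which satisfy \eqref{eq:seq} with
$$
R=\alpha_q(\delta)-6\delta^2\log_q2 .
$$
\end{theorem}

The idea of the proofs is as follows. At each position we mark half of the alphabet, and we keep only those words of a given code which are biased towards the marked symbols. A cyclic shift destroys this bias, so the shifted words are less likely than usual to come close to the original ones. The bias costs some rate, and the work lies in comparing this loss with the gain. To state the outcome we set
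$$
v:=2\lfloor q/2\rfloor/q\in[2/3,1],
$$
and for $0\le\beta\le1$,
\begin{align*}
L(\beta)&:=\frac v2\Big((1+\beta)\ln(1+\beta)+(1-\beta)\ln(1-\beta)\Big),\\
K(\beta)&:=\max\Big\{v\rho^2\beta^2,\ \frac{v\beta^2}{1-\rho^2}-2L(\beta)\Big\}.
\end{align*}

\begin{theorem}\label{t:tool}
For all $\beta\in[0,1]$ one has
$$
\acyc_q(\delta)\ge\min\Big\{\alpha_q(\delta)-\frac{L(\beta)}{\ln q},\ \GV_q(\delta)+\frac{K(\beta)}{\ln q}\Big\}.
$$
\end{theorem}

Several ingredients are classical. Superimposing a known sequence on a code in order to detect shifts is an old idea from synchronization, cf.\ \cite{BC} and the watermark codes of \cite{DM}. The biased words are found by the averaging argument of Elias and Bassalygo \cite{B}. Lemma \ref{l:markov} is the usual count of Markov types \cite{DLS}. Assembling a cyclic code from orbits which are far apart is also the approach of \cite{HLSY}.

Section 2 contains the proof of Theorem \ref{t:tool}. In Section 3 we choose the bias $\beta$ and deduce Theorems \ref{t:main} and \ref{t:tvz}. Theorem \ref{t:groups} is proved in Section 4.

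\section{Marked Codes and Their Cyclic Shifts}

For entropy $H$, mutual information $I$, divergence $D$ and the method of types we refer to \cite{CK}. These quantities are taken with natural logarithms. The \emph{type} of a word is the empirical distribution of its letters. Words of length $n$ over an alphabet $\Omega$ have at most $(n+1)^{|\Omega|}$ different types, and each type $p$ which occurs belongs to at least $(n+1)^{-|\Omega|}e^{nH(p)}$ words. Positions are indexed by $\Z/n\Z$.

For $w\in\Omega^n$ and $t\in\Z/n\Z$, let $I_t(w)$ be the mutual information between $w_i$ and $w_{i+t}$, where $i$ is uniformly distributed.

\begin{lemma}\label{l:markov}
Let $n$ be prime and $t\ne0$. Let $w$ be obtained from a fixed word in $\Omega^n$ by a uniformly random permutation of the positions. Then, for all $s\ge0$,
$$
\Pr\big(I_t(w)\ge s\big)\le(n+1)^ce^{-sn},
$$
where $c$ depends only on $|\Omega|$.
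\end{lemma}

\begin{proof}
As $n$ is prime, we can renumber the positions and assume that $t=1$. Let $p$ be the type of $w$, and discard the letters which do not occur in $w$. Let $Q$ be a possible type of the sequence of pairs $(w_i,w_{i+1})$. Both marginals of $Q$ equal $p$. Put $Q(b|a)=Q(a,b)/p(a)$, and let $I(Q)$ be the mutual information of $Q$. Every word $u$ whose pairs have type $Q$ satisfies
$$
\prod_{i=0}^{n-2}Q(u_{i+1}|u_i)\ge\prod_{i=0}^{n-1}Q(u_{i+1}|u_i)=e^{-n(H(p)-I(Q))}.
$$
The sum of the left hand side over all $u\in\Omega^n$ is $|\Omega|$. Hence there are at most $|\Omega|e^{n(H(p)-I(Q))}$ such words. Since $w$ is uniform among the words of type $p$, its pairs have type $Q$ with probability at most $|\Omega|(n+1)^{|\Omega|}e^{-nI(Q)}$. Now sum over the types $Q$ with $I(Q)\ge s$.
\end{proof}

Let $\Psi$ be a finite set, whose elements we call \emph{marks}, and let $P$ be a probability distribution on $\Psi\times\Sigma$.

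\begin{definition}\label{d:coupling}
A \emph{$(P,\delta)$-coupling} is a quadruple of random variables $(Y,X,Y',X')$ with the following properties:
\begin{enumerate}
\item[i)] $(Y,X)$ and $(Y',X')$ both have distribution $P$.
\item[ii)] $Y'$ is independent of $(Y,X)$, and $Y$ is independent of $(Y',X')$.
\item[iii)] $\Pr(X\ne X')\le\delta$.
\end{enumerate}
We denote by $J(P,\delta)$ the minimum of $I(Y,X;Y',X')$ over all such couplings, and set $J(P,\delta)=\infty$ if there is none.
\end{definition}

Conditions i) and ii) prescribe the distributions of the triples $(Y,X,Y')$ and $(Y',X',Y)$. So the distributions of the $(P,\delta)$-couplings form a compact convex set.

\begin{proposition}\label{p:cyc}
Suppose that, for infinitely many primes $n$, we are given a word $y\in\Psi^n$ and a code $A_n\subseteq\Sigma^n$ such that the sequence of pairs $(y_i,x_i)$ has the same type $P_n$ for all $x\in A_n$. Assume that
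$$
P_n\to P,\qquad\liminf\delta(A_n)\ge\delta,\qquad\liminf\frac{\ln|A_n|}{n}\ge r .
$$
Then $\acyc_q(\delta)\ln q\ge\min\{r,J(P,\delta)\}$.
\end{proposition}

\begin{proof}
We may assume that the minimum is positive. Fix numbers
$$
0<s<s'<\min\{r,J(P,\delta)\}.
$$
For large $n$ choose $A\subseteq A_n$ with $|A|=\lceil e^{sn}\rceil$. Apply one uniformly random permutation of the positions simultaneously to $y$ and to all words of $A$; the permuted words keep their names. This changes neither $P_n$ nor the distances within $A$.

Call $x\in A$ \emph{regular} if the word $((y_i,x_i))_i$ satisfies $I_t\le n^{-1/2}$ for all $t\ne0$. By Lemma \ref{l:markov}, a given $x$ fails to be regular with probability at most $n^{O(1)}e^{-\sqrt n}$.

Call $(x,z,t)$ a \emph{conflict} if $x,z\in A$ are regular, $t\ne0$ and $d(x,\sigma^tz)<\delta n$. The case $x=z$ is allowed. We claim that, for large $n$, every conflict satisfies
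\begin{equation}\label{eq:conflict}
I(y_i,x_i;\,y_{i+t},z_{i+t})\ge s',
\end{equation}
where $i$ is uniformly distributed.

Suppose not. Then there are conflicts violating \eqref{eq:conflict}, with $n\to\infty$, for which the distribution of $(y_i,x_i,y_{i+t},z_{i+t})$ converges, say to that of $(Y,X,Y',X')$. We check the conditions of Definition \ref{d:coupling}. Condition i) holds since $P_n\to P$. Regularity of $x$ shows that $Y'$ is independent of $(Y,X)$, and regularity of $z$ shows that $Y$ is independent of $(Y',X')$; this is ii). Condition iii) follows from $d(x,\sigma^tz)<\delta n$. So we have a $(P,\delta)$-coupling with $I(Y,X;Y',X')\le s'<J(P,\delta)$. This contradiction proves the claim.

For given $x,z\in A$, the word $w=((y_i,x_i,z_i))_i$ over $\Psi\times\Sigma\times\Sigma$ is a random permutation of a fixed word. If $(x,z,t)$ is a conflict, then $I_t(w)\ge s'$ by \eqref{eq:conflict}. By Lemma \ref{l:markov}, the probability that a given $x$ is the first entry of some conflict is therefore at most
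$$
|A|\cdot n^{O(1)}e^{-s'n}=o(1).
$$

Let $B$ be the set of regular words of $A$ which are not the first entry of a conflict. Its expected size is $(1-o(1))|A|$, so $|B|\ge|A|/2$ for some permutation. The code $\bigcup_t\sigma^tB$ is cyclic and has at least $e^{sn}/2$ words. Consider two distinct words $\sigma^ax$ and $\sigma^bz$ of it, with $x,z\in B$. If $a=b$, their distance is at least $\delta(A_n)n$. If $a\ne b$, it is $d(x,\sigma^{b-a}z)\ge\delta n$, since $(x,z,b-a)$ is not a conflict. Hence $\acyc_q(\delta)\ln q\ge s$, and the proposition follows.
\end{proof}

We now specify the marks. Let $\Psi$ be the set of all functions $\psi:\Sigma\to\{-1,0,1\}$ which take each of the values $1$ and $-1$ exactly $\lfloor q/2\rfloor$ times. For $0\le\beta\le1$ put
\begin{equation}\label{eq:P}
P_\beta(\psi,x):=\frac{1+\beta\psi(x)}{q\,|\Psi|}.
\end{equation}
If $(Y,X)$ has distribution $P_\beta$, then $Y$ and $X$ are both uniform, and
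\begin{equation}\label{eq:moments}
\E\,Y(X)=v\beta,\qquad I(Y;X)=\E\ln\big(1+\beta Y(X)\big)=L(\beta).
\end{equation}

\begin{lemma}\label{l:subg}
Let $U$ be uniform on $\Psi$, let $x,x'\in\Sigma$ and $a,b\ge0$. Then
$$
\ln\E\,e^{aU(x)-bU(x')}\le\frac v2(a^2+b^2)-ab\;\E\big(U(x)U(x')\big).
$$
Here $\E(U(x)U(x'))$ equals $v$ if $x=x'$, and $-v/(q-1)$ otherwise.
\end{lemma}

\begin{proof}
The last statement follows by symmetry from $\sum_xU(x)=0$ and $\sum_xU(x)^2=qv$. Put
$$
M(t):=\E\,e^{tU(x)}=1-v+v\cosh t .
$$
Since $v\ge1/3$, a comparison of power series gives $\sinh t\le tM(t)$ for $t\ge0$. Thus $M'(t)/M(t)\le vt$ for $t\ge0$, and so $M(t)\le e^{vt^2/2}$ for all real $t$. With $t=a-b$ this settles the case $x=x'$.

For $x\ne x'$, we average over all ordered pairs of distinct letters and find
$$
\E\,e^{aU(x)-bU(x')}=M(a)M(b)+\frac{M(a)M(b)-M(a-b)}{q-1}.
$$
The numerator equals
$$
v\sinh a\sinh b-v(1-v)(\cosh a-1)(\cosh b-1),
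$$
which is at most $vab\,M(a)M(b)$. So the logarithm of the expectation is at most $v(a^2+b^2)/2+vab/(q-1)$.
\end{proof}

The next inequality is the heart of the proof. It says that the marks make closeness of two words strictly more expensive than it is for random words.

\begin{proposition}\label{p:J}
For all $\beta\in[0,1]$ one has
$$
J(P_\beta,\delta)\ge\GV_q(\delta)\ln q+K(\beta).
$$
\end{proposition}

\begin{proof}
Let $(Y,X,Y',X')$ be a $(P_\beta,\delta)$-coupling. A permutation $\pi$ of $\Sigma$ acts on $\Psi\times\Sigma$ by $(\psi,x)\mapsto(\psi\circ\pi^{-1},\pi x)$ and preserves $P_\beta$. Acting on both pairs at once, it maps couplings to couplings. The quantity $I(Y,X;Y',X')$ is the divergence of the joint distribution from $P_\beta\times P_\beta$, so it is convex on the set of couplings. After averaging over $\pi$ we may therefore assume that the joint distribution is invariant.

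Put $\epsilon=\Pr(X\ne X')\le\delta$ and $\tau=1-q\epsilon/(q-1)\ge\rho$. By invariance,
\begin{equation}\label{eq:channel}
\Pr(X'=x'\mid X=x)=\tau\cdot\mathbf 1_{x=x'}+\frac{1-\tau}{q}.
\end{equation}
Hence $I(X;X')=\GV_q(\epsilon)\ln q\ge\GV_q(\delta)\ln q$. The chain rule gives
\begin{align*}
I(Y,X;Y',X')={}&I(X;X')+I(Y;X'|X)\\
&+I(Y';X|X')+I(Y;Y'|X,X').
\end{align*}
The last term is non-negative, and the hypotheses are symmetric in the two pairs. So it suffices to prove that $2I(Y;X'|X)\ge K(\beta)$. We treat the two terms in the definition of $K(\beta)$ in turn.

i) The number $I(Y;X'|X)$ is the divergence of the distribution of $(Y,X,X')$ from
$$
Q(\psi,x,x'):=P_\beta(\psi,x)\Pr(X'=x'\mid X=x).
$$
By \eqref{eq:P} and \eqref{eq:channel}, the $(\psi,x')$-marginal of $Q$ is $P_{\tau\beta}$. On the other hand $Y$ and $X'$ are independent, so $(Y,X')$ has distribution $P_0$. Passing to marginals does not increase divergence, and therefore
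$$
2I(Y;X'|X)\ge2D(P_0\|P_{\tau\beta})=-v\ln(1-\tau^2\beta^2)\ge v\rho^2\beta^2 .
$$

ii) We use the variational inequality $D(\mu\|\nu)\ge\E_\mu f-\ln\E_\nu e^f$. Let $\mu$ be the distribution of $Y$ given $(X,X')=(x,x')$, let $\nu$ be uniform on $\Psi$, and take
$$
f(\psi)=\lambda\big(\psi(x)-\rho\,\psi(x')\big),\qquad\lambda\ge0.
$$
We bound $\ln\E_\nu e^f$ by Lemma \ref{l:subg} and then average over $(x,x')$. We have $\E\,Y(X)=v\beta$ and $\E\,Y(X')=0$. The average of $\E(U(x)U(x'))$ is $v(1-\epsilon)-v\epsilon/(q-1)=v\tau$. Thus
\begin{align*}
I(Y;X,X')&\ge\lambda v\beta-\frac{v\lambda^2}{2}(1+\rho^2-2\rho\tau)\\
&\ge\lambda v\beta-\frac{v\lambda^2}{2}(1-\rho^2).
\end{align*}
With $\lambda=\beta/(1-\rho^2)$ and \eqref{eq:moments} we obtain
\[
2I(Y;X'|X)=2I(Y;X,X')-2I(Y;X)\ge\frac{v\beta^2}{1-\rho^2}-2L(\beta).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tool}]
Take a sequence of codes $C$ which satisfies \eqref{eq:seq} with $R=\alpha_q(\delta)$. The ratio of consecutive primes tends to $1$. So, after appending constant coordinates, we may assume that all lengths $n$ are prime.

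Choose types $P_n$ of words of length $n$ over $\Psi\times\Sigma$ with $P_n\to P_\beta$. Choose $y\in\Psi^n$ whose type is the first marginal of $P_n$. Let $T$ be the set of all $x\in\Sigma^n$ for which the pairs $(y_i,x_i)$ have type $P_n$. Counting separately on the positions carrying each mark, and using \eqref{eq:moments}, we get
$$
|T|=q^ne^{-n(L(\beta)+o(1))}.
$$
Identify $\Sigma$ with $\Z/q\Z$. The average of $|(C+u)\cap T|$ over all $u\in\Sigma^n$ is $|C||T|/q^n$. Hence, for some $u$, the code $A_n:=(C+u)\cap T$ satisfies
\begin{equation}\label{eq:EB}
|A_n|\ge|C|\,|T|/q^n\quad\text{and}\quad\delta(A_n)\ge\delta(C).
\end{equation}
Now apply Proposition \ref{p:cyc} with $r=\alpha_q(\delta)\ln q-L(\beta)$, and then Proposition \ref{p:J}.
\end{proof}

\section{Cyclic Codes Exceeding the Gilbert-Varshamov Bound}

In this section we prove Theorems \ref{t:main} and \ref{t:tvz}. Put
$$
\Delta:=\big(\alpha_q(\delta)-\GV_q(\delta)\big)\ln q .
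$$
We need two elementary estimates.

\begin{lemma}\label{l:Delta}
One has $0\le\Delta\le v\ln2$.
\end{lemma}

\begin{proof}
Let $h(\delta)=-\delta\ln\delta-(1-\delta)\ln(1-\delta)$ and
$$
k=\ln\frac{q}{q-1}+\frac{\ln q}{q-1}>0 .
$$
Proposition \ref{p:gv} gives $0\le\Delta\le h(\delta)-k\delta\le\ln(1+e^{-k})$. For even $q$ we have $v=1$ and are done. For odd $q$ we have $v=1-1/q$ and $\ln q\ge1$, hence $e^{-k}\le ve^{-1/(q-1)}\le v^2$. Finally $\ln(1+v^2)\le v\ln2$, because $t\mapsto\ln(1+t^2)$ is convex on $[0,1]$.
\end{proof}

\begin{lemma}\label{l:KL}
If $L(\beta)\le(1-\rho^2)\,v\ln2$, then
$$
K(\beta)\ge\frac{\rho^2}{1-\rho^2}\,L(\beta).
$$
\end{lemma}

\begin{proof}
Put $u=1-\rho^2$ and write $L(\beta)=v\beta^2c$, where
$$
c=c(\beta)=\sum_{m\ge1}\frac{\beta^{2m-2}}{2m(2m-1)}
$$
increases from $c(0)=1/2$ to $c(1)=\ln2$. The first term in $K(\beta)$ yields the assertion if $c\le u$. The second term yields it if $c(1+u)\le1$.

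Assume that $c>u$. Then $u<\ln2$, so the hypothesis gives $\beta^2c\le(\ln2)^2<0.49$. On the other hand
$$
(0.9)^2c(0.9)=\tfrac12(1.9\ln1.9+0.1\ln0.1)=0.4946\ldots
$$
Hence $\beta<0.9$ and $u<c\le c(0.9)<0.611$. It follows that $c(1+u)<0.611\cdot1.611<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The function $L$ is continuous, with $L(0)=0$ and $L(1)=v\ln2$. By Lemma \ref{l:Delta} there is a $\beta$ with
$$
L(\beta)=(1-\rho^2)\Delta\le(1-\rho^2)\,v\ln2 .
$$
Lemma \ref{l:KL} gives $K(\beta)\ge\rho^2\Delta$. So both terms of the minimum in Theorem \ref{t:tool} are at least
$$
\GV_q(\delta)+\frac{\rho^2\Delta}{\ln q}=(1-\rho^2)\,\GV_q(\delta)+\rho^2\alpha_q(\delta).
$$
The second assertion follows, since $\rho>0$ and $\acyc_q\le\alpha_q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tvz}]
Item a) is immediate from Theorem \ref{t:main} and Proposition \ref{p:tvz}. The concave function $\TVZ_q-\GV_q$ has its maximum at $(q-1)/(2q-1)$. Since $q\ge49$, we have $\delta_1<1/2<\delta^*$. For $\delta<\delta^*$, Theorem \ref{t:main} and Proposition \ref{p:tvz} give
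$$
\acyc_q(\delta)-\TVZ_q(\delta)\ge\rho^2\log_q(1+q^{-3})-(1-\rho^2)\big(\TVZ_q(\delta)-\GV_q(\delta)\big).
$$
The right hand side is continuous in $\delta$ and positive at $\delta_1$. This proves item b).
\end{proof}

\begin{remark}
For $q=49$ and $\delta=1/2$ we have $\GV_q(\delta)=0.3245\ldots$, $\TVZ_q(\delta)=1/3$ and $\rho=47/96$. Theorem \ref{t:main} gives $\acyc_{49}(1/2)>0.3266$.
\end{remark}

\begin{remark}
Other marks can do better in special cases. Let $\Sigma=\Psi\times\Sigma_0$, where $\Psi$ is now any set with $t\ge2$ elements and $|\Sigma_0|=m\ge2$. Write one balanced word $y\in\Psi^n$ next to all words of a code over $\Sigma_0$, keep the most frequent type, and pass to a subsequence on which these types converge to some $P$. In a $(P,\delta)$-coupling, $X=X'$ forces $Y=Y'$, an event of probability $1/t$. So $J(P,\delta)=\infty$ for $\delta<1-1/t$, and Proposition \ref{p:cyc} yields
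$$
\acyc_{tm}(\delta)\ge\frac{\ln m}{\ln(tm)}\,\alpha_m(\delta)\quad\text{for }\delta<1-1/t .
$$
\end{remark}

\section{Codes with Prescribed Automorphism Groups}

Lemma \ref{l:markov} relies on the fact that a non-trivial shift of prime length is a single cycle. For other groups we use a bias so strong that no conflicts can occur. For $g\in S_n$ and $x\in\Sigma^n$, let $x^g$ be the word with letters $x_{g(i)}$.

\begin{proposition}\label{p:T}
Let $0<\delta<1/3$, and let $G\subseteq S_n$ run through an admissible sequence. Then there are sets $T\subseteq\Sigma^n$ such that:
\begin{enumerate}
\item[a)] $|T|\ge q^n\,2^{-(6\delta^2+o(1))n}$.
\item[b)] $d(x,z^g)\ge(\delta-o(1))n$ for all $x,z\in T$ and all $g\in G\setminus\{1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\beta=2\delta/v<1$. Choose the $n$ pairs $(y_i,x_i)$ independently, each with the distribution $P_\beta$ from \eqref{eq:P}. For $g\ne1$ consider
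$$
F_g=\sum_iy_i(x_{g(i)}).
$$
The terms with $g(i)\ne i$ have mean zero, so $\E F_g=o(n)$ uniformly in $g$. Changing one pair $(y_i,x_i)$ changes $F_g$ by at most $4$. The bounded differences inequality \cite{McD} therefore gives
$$
\Pr(F_g>\E F_g+\theta n)\le e^{-\theta^2n/8}\quad\text{for }\theta>0 .
$$
We sum this over $g$, using $\log|G|=o(n)$, and we apply the law of large numbers to the two expectations in \eqref{eq:moments}. It follows that, for a suitable sequence $\eta=\eta_n\to0$, the following inequalities hold simultaneously with probability tending to $1$:
\begin{align}
\sum_iy_i(x_{g(i)})&\le\eta n\quad\text{for all }g\in G\setminus\{1\},\label{eq:a}\\
\sum_iy_i(x_i)&\ge(2\delta-\eta)n,\label{eq:b}\\
\sum_i\ln\big(1+\beta y_i(x_i)\big)&\le(L(\beta)+\eta)n.\label{eq:c}
\end{align}
Fix $y$ such that they hold with conditional probability at least $1/2$, and let $T$ be the set of all $x$ which satisfy them.

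By \eqref{eq:c}, each $x\in T$ has conditional probability at most $q^{-n}e^{(L(\beta)+\eta)n}$. Hence $|T|\ge\frac12q^ne^{-(L(\beta)+\eta)n}$. Since
$$
L(\beta)\le v\beta^2\ln2=\frac{4\delta^2\ln2}{v}\le6\delta^2\ln2,
$$
we obtain a). For $x,z\in T$ and $g\ne1$, we use \eqref{eq:b} for $x$ and \eqref{eq:a} for $z$. This gives
$$
2\,d(x,z^g)\ge\sum_i\big(y_i(x_i)-y_i(z_{g(i)})\big)\ge(2\delta-2\eta)n,
$$
which is b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:groups}]
Take codes $C$ which satisfy \eqref{eq:seq} with $R=\alpha_q(\delta)$. As $n_{j+1}/n_j\to1$, we can append constant coordinates and assume that each length is one of the $n_j$. Let $G=G_j$, and let $T$ be as in Proposition \ref{p:T}. As in \eqref{eq:EB}, some translate of $C$ meets $T$ in a set $A$ with $|A|\ge|C||T|/q^n$.

The code $\bigcup_{g\in G}A^g$ is $G$-invariant and has rate at least $R(C)-6\delta^2\log_q2-o(1)$. Let $x^h$ and $z^g$ be distinct words of it, with $x,z\in A$. If $g=h$, their distance is at least $\delta(C)n$. Otherwise it is $d(x,z^{gh^{-1}})\ge(\delta-o(1))n$, by Proposition \ref{p:T} b).
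\end{proof}

\begin{remark}\label{r:final}
Theorem \ref{t:groups} has the following consequences.

i) Since $1-\alpha_q(\delta)\ge\delta$, we have
$$
1-\acyc_q(\delta)\le(1+6\delta)\big(1-\alpha_q(\delta)\big)\quad\text{for }\delta<1/3 .
$$
So, over every alphabet, the redundancy of the best cyclic codes is asymptotic to that of the best codes as $\delta\to0$.

ii) For squares $q=\ell^2>81$ and $\delta\le q^{-1/4}$ we have
$$
\acyc_q(\delta)\ge1-\delta-\frac{1+6\log_q2}{\ell-1}.
$$
In this range cyclic codes reach the Tsfasman-Vladut-Zink bound up to a factor $1+O(1/\log q)$ in the term $1/(\ell-1)$.

iii) For fixed $\delta<1/3$ and squares $q\to\infty$ one has
$$
\big(\TVZ_q(\delta)-\GV_q(\delta)\big)\ln q\ \to\ h(\delta)\ge2\delta\ln2>6\delta^2\ln2 .
$$
Hence, for all large squares $q$, the Gilbert-Varshamov bound at $\delta$ is exceeded by codes with a $3$-transitive automorphism group.
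\end{remark}

\section{Conclusion}

For codes which need not be linear, cyclic symmetry is never an obstacle to beating the Gilbert-Varshamov bound. More precisely, cyclic codes
\begin{enumerate}
\item[-] exceed that bound for exactly the same pairs $(q,\delta)$ as arbitrary codes, and keep at least the fraction $\rho^2$ of the excess (Theorem \ref{t:main});
\item[-] exceed it and the Tsfasman-Vladut-Zink bound simultaneously on an interval, for every square $q\ge49$ (Theorem \ref{t:tvz});
\item[-] have asymptotically optimal redundancy as $\delta\to0$ (Remark \ref{r:final}).
\end{enumerate}
Two questions remain open. We do not know whether $\acyc_q=\alpha_q$, or even whether $\acyc_q\ge\TVZ_q$ on the whole interval $(\delta_1,\delta_2)$. And since the selection of biased words destroys linearity, our method does not decide whether linear cyclic codes are asymptotically good.

\end{document}
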